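\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks, citecolor = blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\numberwithin{prop}{section}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Distinguishing primitive characters]{Distinguishing primitive characters of degrees two and three by orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin and Walji showed that distinct primitive characters of a finite group differ on at least $\frac14$ of the group in degree 2, and on at least $\frac27$ of it in degree 3. We give a short proof of these sharp bounds and determine the cases of equality, correcting the list of extremal groups in degree 2. A one-line inequality for orthogonal functions, used twice, replaces the cohomology, the enumeration of central extensions and the computer calculations of the original proof.
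\end{abstract}

\maketitle

\section{Introduction}

This note concerns two questions that Martin and Walji \cite{MW} studied in degrees at most 3:

\begin{enumerate}
\item On how small a part of a finite group can two primitive characters differ?
\item For which groups is the minimum attained?
\end{enumerate}

Our purpose is to show that both can be answered quickly and by hand. We first state the result and compare the proofs, and then recall the arithmetic application.

\subsection{Distinguishing group characters}
For complex characters $\chi,\chi'$ of a finite group $G$, write $\delta(\chi,\chi')$ for the proportion of $g\in G$ with $\chi(g)\ne\chi'(g)$. If $\chi,\chi'$ are distinct and irreducible of degree $n$, then $\delta(\chi,\chi')\ge\frac1{2n^2}$, and examples of Serre attain this bound (see \cite{R} or \cite[Sec 2.2]{MW}). For $n>1$ these examples are induced.

An irreducible character is \emph{primitive} if it is not induced from a proper subgroup. Let $\delta_n^\natural(G)$ be the least value of $\delta(\chi,\chi')$ for distinct primitive characters of $G$ of degree $n$, or $1$ if there is no such pair, and set $d_n^\natural=\inf_G\delta_n^\natural(G)$. As in \cite{MW}, we call $G$ an extension of $H$ when $H$ is a quotient of $G$.

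\begin{thm}\label{thm:main}
The first three constants are $d_1^\natural=\frac12$, $d_2^\natural=\frac14$ and $d_3^\natural=\frac27$. Moreover, for a finite group $G$:
\begin{enumerate}
\item $\delta_2^\natural(G)=\frac14$ exactly when $G$ has a $2$-dimensional representation with projective image $S_4$;
\item $\delta_3^\natural(G)=\frac27$ exactly when $G$ is an extension of $\PSL(2,7)$.
\end{enumerate}
\end{thm}

This is \cite[Thm 1.3]{MW}, with one necessary correction. The groups in (1) are described there as the extensions of the central products $H\times_{C_2}C_{2m}$, where $H$ is the binary octahedral group $[48,28]$ or $\GL(2,3)=[48,29]$. All of these satisfy the condition in (1), but so do some other groups. In Section \ref{sec:oct} we give the complete list, and check that a group of order 96 is missing from the original one.

Like the proof in \cite{MW}, ours starts from the classical lists of finite primitive subgroups of $\PGL_2(\C)$ and $\PGL_3(\C)$. The main work in \cite{MW} is then to find the ``minimal lifts'' of these groups to $\GL_n(\C)$, using group cohomology and GAP, to reduce the problem to those lifts, and to compare the characters of each. We do not determine any lifts in proving Theorem \ref{thm:main}, and we need the projective image of only one of the two representations.

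The idea is that two orthogonal functions of equal norm must differ on a set carrying at least half of the squared norm. Let $Z$ be the subgroup acting by scalars in the first representation. If the characters differ on $Z$, this principle, applied to cosets of $Z$, shows that they differ on at least half of the support of $\chi$. If they agree on $Z$, we apply it to $G$, and use that $|\chi|$ is small outside $Z$.

Several ingredients are borrowed. Lemma \ref{lem:half} is a variant of the orthogonality argument behind the bound $\frac1{2n^2}$. The scalar case of Proposition \ref{prop:method}(a) is the argument of \cite[Sec 3.2]{MW}, and absolute values of characters are used in \cite[Sec 5.2]{MW} to separate different projective images. The use of Galois conjugates of character values goes back to Burnside.

\subsection{Distinguishing $L$-functions}
As observed in \cite{MW}, the Chebotarev density theorem turns Theorem \ref{thm:main} into the following statement.

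\begin{cor}
Two primitive $n$-dimensional Artin representations of a number field are equivalent if their Frobenius traces agree on a set of primes of density greater than $\frac34$ when $n=2$, or greater than $\frac57$ when $n=3$.
\end{cor}

For non-dihedral cuspidal representations of $\GL(2)$, the analogous bound was proved earlier by Walji \cite{W1} with analytic methods. See \cite{W2} for related results on $\GL(n)$.

\section{Notation and Background}

Representations are complex representations of finite groups, and we take them to be unitary. The characters of $\rho,\rho'$ are denoted $\chi,\chi'$. We write $C_m$ for a cyclic group of order $m$, $Q_8$ for the quaternion group, and $\mu_m$ for the group of $m$-th roots of unity.

\subsection{Restriction to normal subgroups}
We recall two standard facts (cf.\ \cite{I}). Let $\rho$ be an $n$-dimensional representation of $G$ and let $N\lhd G$.

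First, if $\rho$ is primitive and $n$ is prime, then \emph{$\rho|_N$ is either scalar or irreducible}. Indeed, $G$ permutes the isotypic components of $\rho|_N$, so by primitivity there is only one, and the degree of its irreducible constituent divides $n$.

Second, if $\rho|_N$ is irreducible, then
\begin{equation}\label{eq:coset}
\sum_{h\in N}|\chi(gh)|^2=|N|\qquad\text{for all } g\in G.
\end{equation}
To see this, write $\chi(gh)=\sum_{i,j}\rho_{ij}(g)\rho_{ji}(h)$. By Schur orthogonality the matrix coefficients $\rho_{ji}$ are orthogonal on $N$, each with mean square $\frac1n$, while $\sum_{i,j}|\rho_{ij}(g)|^2=n$.

\subsection{Finite subgroups of $\PGL_n(\C)$}
We use the following classical lists (see \cite{B}, and also \cite[Thm 4.8]{DI} for degree 3).

\begin{itemize}
\item The projective image of a primitive representation of degree 2 is $A_4$, $S_4$ or $A_5$. Each of these is unique up to conjugacy in $\PGL_2(\C)$.
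\item The projective image of a primitive representation of degree 3 is $A_5$, $A_6$, $\PSL(2,7)$ or $\F_3^2\rtimes S$, where $S$ is one of the subgroups $C_4$, $Q_8$, $\SL(2,3)$ of $\SL(2,3)$, acting naturally on $\F_3^2$.
\end{itemize}

For reference, here are the familiar numbers of nonidentity elements of each order in five of these groups.
\[
\begin{array}{l|ccccc}
\text{order} & 2&3&4&5&7\\ \hline
A_4&3&8&&&\\
S_4&9&8&6&&\\
A_5&15&20&&24&\\
A_6&45&80&90&144&\\
\PSL(2,7)&21&56&42&&48
\end{array}
\]
In the three simple groups, every element of order other than 7 is conjugate to its inverse.

\section{General Methods}

\subsection{Orthogonal functions}

\begin{lemma}\label{lem:half}
Let $f,f'$ be complex functions on a finite set such that $\sum f\overline{f'}=0$ and $\sum|f'|^2\le\sum|f|^2$. Then $\sum_{f\ne f'}|f|^2\ge\frac12\sum|f|^2$.
\end{lemma}

\begin{proof}
We have $4\sum_{f=f'}|f|^2\le\sum|f+f'|^2=\sum|f|^2+\sum|f'|^2\le2\sum|f|^2$.
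\end{proof}

Applied to linear characters, the lemma gives $d_1^\natural\ge\frac12$. The group $C_2$ attains this bound, which settles the case $n=1$ of Theorem \ref{thm:main}.

\subsection{Reduction to the projective image}
From now on, $\rho,\rho'$ are inequivalent primitive representations of $G$ of prime degree $n$. Put
\[
Y=\{g\in G:\chi(g)\ne\chi'(g)\},\qquad Z=\{g\in G:\rho(g)\text{ is scalar}\},
\]
and $\delta=\delta(\chi,\chi')=|Y|/|G|$. Then $\bar G=G/Z$ is the projective image of $\rho$, and $|\chi|$ is a class function on $\bar G$. Let $\alpha$ be the proportion of $\bar G$ on which $|\chi|\ne0$. For $x\in\bar G$, let $w(x)$ be the mean of $|\chi|^2$ over the generators of $\langle x\rangle$.

\begin{prop}\label{prop:method}
\leavevmode
\begin{enumerate}
\item[(a)] If $\chi|_Z\ne\chi'|_Z$, then $\delta\ge\frac12\alpha$.
\item[(b)] If $\chi|_Z=\chi'|_Z$, then $Y$ is the preimage of a set $\bar Y\subset\bar G\setminus\{1\}$. Along with $x$, this set contains all conjugates of all generators of $\langle x\rangle$. Moreover,
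\begin{equation}\label{eq:mass}
\sum_{x\in\bar Y}w(x)\ge\frac{|\bar G|}2,
\qquad\text{and hence}\qquad
\delta\ge\frac1{2\max_{x\ne1}w(x)}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $\omega$ be the linear character by which $Z$ acts in $\rho$, so that $\chi(gz)=\chi(g)\omega(z)$ for $g\in G$ and $z\in Z$.

(a) Fix $g$ with $\chi(g)\ne0$. It suffices to show that at least half of $gZ$ lies in $Y$.

Suppose first that $\rho'|_Z$ is scalar, given by a character $\omega'\ne\omega$. The solutions $z$ of $\chi(g)\omega(z)=\chi'(g)\omega'(z)$ lie in a single coset of the proper subgroup $\ker(\omega'/\omega)$ of $Z$, so the claim holds.

Otherwise $\rho'|_Z$ is irreducible. The nonzero algebraic integer $\chi(g)$ has a Galois conjugate of absolute value at least 1. Applying the same Galois automorphism to both characters preserves $Y$, $Z$ and the irreducibility of $\chi'|_Z$, so we may assume $|\chi(g)|\ge1$. Then \eqref{eq:coset} gives
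\[
\sum_{gZ}|\chi'|^2=|Z|\le\sum_{gZ}|\chi|^2.
\]
Also $\chi$ and $\chi'$ are orthogonal on $gZ$, because the matrix coefficients of $\rho'|_Z$ are orthogonal to $\omega$. As $|\chi|$ is a nonzero constant on $gZ$, the claim follows from Lemma \ref{lem:half}.

(b) Now $Z$ acts by $\omega$ in $\rho'$ too, so $Y$ is a union of nontrivial cosets of $Z$. It is clearly stable under conjugation. It is also stable under $g\mapsto g^k$ for $k$ prime to $|G|$, since $\chi(g^k)-\chi'(g^k)$ is a Galois conjugate of $\chi(g)-\chi'(g)$. This proves the assertions about $\bar Y$, and shows that $\sum_{\bar Y}w=\sum_{\bar Y}|\chi|^2$. Finally, Lemma \ref{lem:half} applied to $\chi,\chi'$ on $G$ gives $\sum_Y|\chi|^2\ge\frac12|G|$. Dividing by $|Z|$ yields \eqref{eq:mass}.
\end{proof}

We refer to these two situations as cases (a) and (b).

\section{Primitive degree 2 characters}

\subsection{Comparing characters}
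Let $n=2$. If $x\in\bar G$ has order $k$, the eigenvalues of a matrix representing $x$ are proportional to $1,\zeta$, where $\zeta$ is a primitive $k$-th root of unity. Averaging $|1+\zeta|^2$ over such $\zeta$, we find
\[
w(x)=0,\ 1,\ 2,\ \tfrac32\qquad\text{for } k=2,\ 3,\ 4,\ 5.
\]
In particular $|\chi|$ vanishes just on the involutions, which make up at most $\frac38$ of $A_4$, $S_4$ or $A_5$. So in case (a) we have $\delta\ge\frac5{16}$. In case (b), \eqref{eq:mass} gives $\delta\ge\frac13$ for $A_4$ and $A_5$, and $\delta\ge\frac14$ for $S_4$. Thus $\delta\ge\frac14$ always, and equality forces $\bar G\simeq S_4$.

Conversely, let $\rho$ be any 2-dimensional representation of $G$ with projective image $S_4$. It is primitive, since $S_4$ has no abelian subgroup of index at most 2. Let $\rho'$ be its twist by the sign character of $S_4$. The two characters differ precisely above the odd permutations that are not involutions, namely the six 4-cycles. Hence $\delta(\chi,\chi')=\frac14$, and Theorem \ref{thm:main} is proved for $n=2$.

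\subsection{The octahedral groups}\label{sec:oct}
This subsection serves only to compare Theorem \ref{thm:main}(1) with the statement in \cite{MW}.

Let $O\subset\SL_2(\C)$ be the binary octahedral group. Its derived group $T\simeq\SL(2,3)$ has index 2 and contains $-I$. For $m\ge1$, define two groups of order $48m$ with projective image $S_4$ by
\[
O_m^+=\mu_{2m}O,\qquad
O_m^-=\mu_{2m}T\ \cup\ (\mu_{4m}\setminus\mu_{2m})(O\setminus T).
\]
It is classical (see \cite{DV}) that every finite $\Gamma\subset\GL_2(\C)$ with projective image $S_4$ is conjugate to one of these. Indeed, after conjugation $\C^\times\Gamma=\C^\times O$, so $\Gamma$ has derived group $T$. The scalars in $\Gamma$ therefore form some $\mu_{2m}$, and $\mu_{2m}T$ has index 2 in $\Gamma$. An element of the other coset is $ch$ with $c\in\C^\times$ and $h\in O\setminus T$, and $h^2\in T$ forces $c^2\in\mu_{2m}$.

Consequently, \emph{$\delta_2^\natural(G)=\frac14$ if and only if $G$ is an extension of some $O_m^\pm$.}

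We have $O_1^+\simeq[48,28]$ and $O_1^-\simeq[48,29]$, so the central products in \cite{MW} are the groups $\mu_{2m}O_1^\pm$. These are the $O_m^+$, together with the $O_m^-$ for odd $m$, and they have abelianization $C_2\times C_m$. The group $O_2^-$, of order 96, is an extension of none of them. For such a quotient would have $m\le2$, and the kernel would have order at most 2, hence would be central and lie in $\{\pm I\}$. The surjection $\det:O_2^-\to\mu_4$ would then factor through $C_2\times C_m$, which is impossible. So the list in \cite{MW} must be enlarged as above.

\section{Primitive degree 3 characters}

Let $n=3$. We show that $\delta\ge\frac27$, with strict inequality unless $\bar G\simeq\PSL(2,7)$, and then that the bound is attained.

\subsection{Solvable projective image}
Suppose $\bar G=\F_3^2\rtimes S$. Let $N\lhd G$ be the preimage of $\F_3^2$, so that $G/N=S$. As $\rho|_N$ is not scalar, it is irreducible.

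If $s\in S$ has even order, then some power of $s$ is $-I$, so $I-s$ is invertible on $\F_3^2$. The nine elements of $\bar G$ above $s$ are therefore conjugate under $\F_3^2$. Thus $|\chi|$ is constant above $s$, and by \eqref{eq:coset} the constant is 1. The elements of even order make up $\frac34$ of $C_4$, $\frac78$ of $Q_8$ and $\frac58$ of $\SL(2,3)$. So $\alpha\ge\frac58$, and in case (a) we get $\delta\ge\frac5{16}>\frac27$.

Now consider case (b). Since $\sum_Z|\chi|^2=9|Z|=|N|$, equation \eqref{eq:coset} shows that $\chi$ vanishes on $N\setminus Z$. Hence $\sum_N\chi'\overline\chi=|N|$, and we may assume $\rho'|_N=\rho|_N$. Then $\rho(g)^{-1}\rho'(g)$ commutes with $\rho(N)$ for every $g \in G$. By Schur's lemma, $\rho'=\lambda\otimes\rho$ for a nontrivial linear character $\lambda$ of $S$. So $Y$ contains everything above the elements of even order in $S\setminus\ker\lambda$. These make up at least half of $C_4$ or $Q_8$. For $S=\SL(2,3)$ we have $\ker\lambda=Q_8$, and they are the 8 elements of order 6. Hence $\delta\ge\frac13$.

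\subsection{Simple projective image}
Suppose $\bar G$ is $A_5$, $A_6$ or $\PSL(2,7)$. Three complex numbers of absolute value 1 with sum zero form an equilateral triangle, so $|\chi|$ can vanish only on elements of order 3 in $\bar G$. These make up at most $\frac13$ of $\bar G$. So in case (a) we get $\delta\ge\frac13$.

For case (b), let $x\in\bar G$ have order $k\ne7$. As $x$ is conjugate to $x^{-1}$, a matrix $A\in\rho(G)$ representing $x$ has $A^{-1}$ conjugate to $c^2A$ for some root of unity $c$. The multiset of eigenvalues of $cA$ is then stable under inversion. Up to a common sign it is therefore $\{1,\zeta,\zeta^{-1}\}$, where $\zeta$ must be a primitive $k$-th root of unity. Averaging $|1+\zeta+\zeta^{-1}|^2$ over such $\zeta$, we find
\[
w(x)=1,\ 0,\ 1,\ \tfrac32\qquad\text{for } k=2,\ 3,\ 4,\ 5.
\]
For $A_5$ and $A_6$, \eqref{eq:mass} now gives $\delta\ge\frac13$.

In $\PSL(2,7)$, the sum of $w$ over all elements of order 2, 3 or 4 is $21+42=63$, which is less than $\frac12\cdot168$. By \eqref{eq:mass}, $\bar Y$ contains an element of order 7. The subgroups of order 7 are conjugate by Sylow's theorem, so $\bar Y$ contains all 48 such elements. Hence $\delta\ge\frac{48}{168}=\frac27$.

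Finally, Klein's 3-dimensional representation of $\PSL(2,7)$ has a non-real irreducible character $\chi$. It is primitive because $\PSL(2,7)$ has no subgroup of index 3. The characters $\chi$ and $\overline\chi$ agree on every element conjugate to its inverse, so $\delta(\chi,\overline\chi)\le\frac27$. Inflation preserves both $\delta$ and primitivity, so $\delta_3^\natural(G)=\frac27$ for every extension $G$ of $\PSL(2,7)$. The proof of Theorem \ref{thm:main} is complete. \qed

\end{document}
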